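\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathsf T}

\title{How Much Finite Free Convolution Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the stability conjecture of Hashemi and Hyun for the root
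Jacobian of finite free convolution in every degree $n$, and show that
its optimal constant is asymptotic to $(4-2\sqrt3)/n$. The proof rests
on an exact formula that writes the Jacobian defect as a weighted sum of
squares, with one term for each choice of two roots from each input.
This turns the Hermite classification of equality in the finite free
Stam and entropy-power inequalities into global stability estimates.
The remainders control the relative Fisher information, relative entropy,
and Wasserstein distance from each input to a Hermite polynomial.
The best constant is asymptotic to $2/n$ for Stam and has order $1/n$
for entropy power. When the spread of the output roots is comparable to
their standard deviation, all the estimates hold with constants
independent of the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Garza-Vargas, Srivastava, and Stier proved that real-rooted polynomials
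obey analogues of the Stam and entropy-power inequalities \cite{GVS26}.
Among inputs with simple roots, only Hermite polynomials give equality.
This is the main theorem of Hashemi and Hyun \cite[Theorem~1.5]{HH26},
and it was found independently in the revised version of \cite{GVS26}.
Neither proof says how strict the inequalities are for other inputs.
This paper answers that question.

Let $n\geq2$ and $P_\alpha(x)=\prod_{k=1}^n(x-\alpha_k)$ for
$\alpha\in\R^n$. Call $\alpha$ and $P_\alpha$ \emph{simple} if the roots
are distinct. The score, Fisher information, entropy, and entropy power
of a simple $p=P_\alpha$ are
\begin{align*}
 s(\alpha)_k&=\sum_{j\ne k}\frac1{\alpha_k-\alpha_j},&
 \Phi_n(p)&=\frac{4\|s(\alpha)\|^2}{n(n-1)^2},\\
 \chi_n[p]&=\binom n2^{-1}\sum_{j<k}\log|\alpha_j-\alpha_k|,&
 \cN_n(p)&=e^{2\chi_n[p]}.
\end{align*}
Throughout, $p=P_\alpha$ and $q=P_\beta$ are the inputs, and their finite
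free convolution $r=p\boxplus_nq$ has roots
$\gamma_1\leq\dots\leq\gamma_n$. The two inequalities of \cite{GVS26} are
\begin{equation}\label{eq:GVS}
 \frac1{\Phi_n(r)}\geq\frac1{\Phi_n(p)}+\frac1{\Phi_n(q)},
 \qquad \cN_n(r)\geq\cN_n(p)+\cN_n(q).
\end{equation}

Both come from a contraction property of the Jacobian $J$ of the map
$(\alpha,\beta)\mapsto\gamma$, which exists whenever $r$ is simple.
Write $\bar u$ for the mean of $u\in\R^n$, put $u^\circ=u-\bar u\one$,
and let $V_p=\|\alpha^\circ\|^2/n$ be the root variance. The
\emph{defect} of an input velocity $w=u\oplus v$ is
\[
 D(w)=\|w\|^2-\|Jw\|^2+2n\bar u\bar v .
\]
Hashemi and Hyun showed that, for simple inputs, this nonnegative form
vanishes exactly on the \emph{split locus}
\[
 \cL=\operatorname{span}\{\one\oplus0,\ 0\oplus\one,\
 \alpha^\circ\oplus\beta^\circ\}.
\]
They conjectured \cite[Conjecture~8.1]{HH26} that for each $n\geq3$
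there is $c_n>0$ such that
\begin{equation}\label{eq:conjecture}
 D(w)\geq c_n\,\frac{4V_pV_q}{(V_p+V_q)^2}\,\dist(w,\cL)^2
\end{equation}
for all simple inputs and all $w$ with $\bar u=\bar v=0$. They proved
the case $n=3$, where the best constant is $1/2$. The difficulty in
higher degree is uniformity as roots collide, possibly on many scales
at once.

\subsection{Main idea}
Pick two roots from each input, with labels $K=\{k<k'\}$ and
$L=\{l<l'\}$, and write $y[K]=y_k-y_{k'}$ for a vector $y$. Along a
direction in $\cL$ the two gaps $\alpha[K]$ and $\beta[L]$ grow at the
same relative rate, so the determinant
\[
 \delta_{KL}=u[K]\,\beta[L]-\alpha[K]\,v[L]
\]
is zero. We show that $D(w)$ is a positive combination of the squares
$\delta_{KL}^2$.

The convolution is a normalized permanent of the matrix
$(x-\alpha_k-\beta_l)$. We apply the Cauchy--Binet formula to its matrix
of permanental cofactors. After two root gaps are divided out, each
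$2\times2$ minor is a constant multiple of a monic polynomial
$\Delta_{KL}$ that is nonnegative on the real line. The weight of
$\delta_{KL}^2$ is a sum of values of $\Delta_{KL}$ at the output roots.
A nonnegative monic polynomial of degree $2n-4$ cannot be small at all
$n$ of them, and Lagrange interpolation makes this precise with no
reference to the gaps. Collisions therefore need no separate treatment.

The same computation produces two positive measures of mass $D(w)$
whose difference has known moments. The second moment gives a bound
that does not deteriorate with the degree. All the moments together
determine the optimal constant as $n\to\infty$.

\subsection{Main results}
Let $p_K$ and $q_L$ be $p$ and $q$ with the roots labelled by $K$ and $L$
removed. Define
\begin{equation}\label{eq:Delta}
 \rho=\bigl((x-a)p_K\bigr)\boxplus_{n-1}\bigl((x-b)q_L\bigr),\qquad
 \Delta_{KL}=(n-1)\bigl(\partial_a\rho\,\partial_b\rho
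                     -\rho\,\partial_a\partial_b\rho\bigr).
\end{equation}
Since $\rho$ is affine in each of $a$ and $b$, the polynomial
$\Delta_{KL}(x)$ depends on neither.

\begin{theorem}[The pair formula]\label{thm:pair}
Let $n\geq2$, and let $\alpha,\beta\in\R^n$ be such that $r$ is simple.
For every $w\in\R^{2n}$,
\begin{equation}\label{eq:pair}
 D(w)=\frac1{n^2(n-1)}\sum_{K,L}\omega_{KL}\,\delta_{KL}^2,
 \qquad
 \omega_{KL}=\sum_{i=1}^n\frac{\Delta_{KL}(\gamma_i)}{r'(\gamma_i)^2}.
\end{equation}
Every weight satisfies $\omega_{KL}\geq\|\gamma^\circ\|^{-2}$.
\end{theorem}

Let $V=V_p+V_q$ be the variance of the output and $S=\gamma_n-\gamma_1$
its \emph{spread}. Put
\[
 M_{kl}=u_k^\circ\beta_l^\circ-\alpha_k^\circ v_l^\circ,
 \qquad Q(w)=\sum_{k,l}M_{kl}^2,
\]
and
\[
 \kappa=\max\Bigl\{\frac1{n-1},\ \frac{4V}{3S^2}\Bigr\},\qquad
 \kappa'=\max\Bigl\{\frac1{n-1},\ \frac{4V}{3(S^2+16V)}\Bigr\}.
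\]

\begin{theorem}[Explicit contraction]\label{thm:contraction}
Under the hypotheses of Theorem~\ref{thm:pair},
\begin{equation}\label{eq:contraction}
 D(w)\ \geq\ \kappa\,\frac{Q(w)}{nV}
 \ \geq\ \kappa\,\frac{\min(V_p,V_q)}{V}\,\dist(w,\cL)^2 .
\end{equation}
For every $n$, the number $1/(n-1)$ is the largest constant depending
only on $n$ that can replace $\kappa$ in the first inequality.
\end{theorem}

The inputs may have repeated roots here. Thus, for a simple output,
the zero set of $D$ is $\cL$ unless one input has all its roots equal.
In \cite[Theorem~1.2]{HH26} both inputs are assumed simple.

\begin{theorem}[The stability conjecture]\label{thm:conjecture}
Inequality \eqref{eq:conjecture} holds in every degree. Its optimal
constant $c_n^*$ satisfies
\[
 c_n^*\geq\frac1{4(n-1)},\qquad \lim_{n\to\infty}n\,c_n^*=4-2\sqrt3 .
\]
\end{theorem}

We measure the departure of a simple $p$ from the Hermite family by
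\[
 \cI(p)=V_p\Phi_n(p)-1,\qquad \cE(p)=\chi_n[H]-\chi_n[p],
\]
where $H$ is the scaled Hermite polynomial of variance $V_p$. Let $W(p)$
be the quadratic Wasserstein distance between the root distributions of
$p$ and $H$, both normalized to mean zero and variance one. Then
$W(p)^2\leq2\cE(p)\leq\cI(p)$ by Lemma~\ref{lem:transport}.

\begin{theorem}[Hermite stability]\label{thm:stability}
Let $p,q$ be monic polynomials of degree $n\geq2$ with simple real roots.
Then
\begin{align}
 \frac1{\Phi_n(r)}-\frac1{\Phi_n(p)}-\frac1{\Phi_n(q)}
 &\geq\kappa\,\frac{\cI(p)+\cI(q)}{V\,\Phi_n(p)\Phi_n(q)},
 \label{eq:stam}\\
 \log\frac{\cN_n(r)}{\cN_n(p)+\cN_n(q)}
 &\geq\kappa'\,\frac{\cN_n(p)\cN_n(q)}{(\cN_n(p)+\cN_n(q))^2}\,
       \bigl(\cE(p)+\cE(q)\bigr).\label{eq:epi}
\end{align}
For $n\geq3$, let $\kappa_n^{\rm St}$ and $\kappa_n^{\rm EP}$ be the
largest constants depending only on $n$ that can replace $\kappa$ and
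$\kappa'$. Then
\begin{equation}\label{eq:best}
 \frac{2-o(1)}n\leq\kappa_n^{\rm St}\leq\frac2{n-2},\qquad
 \frac{2-o(1)}n\leq\kappa_n^{\rm EP}\leq\frac8{n-1}.
\end{equation}
\end{theorem}

Equality in either part of \eqref{eq:GVS} forces $W(p)=W(q)=0$, which
recovers the Hermite classification. If $S^2\leq CV$, then $\kappa$ and
$\kappa'$ are bounded below in terms of $C$ alone. By \eqref{eq:best},
no such bound holds for all inputs.

\subsection{Discussion}
Garza-Vargas, Srivastava, and Stier obtain $D\geq0$ from the convexity
theorem of \cite{BGLS01}. Both proofs of the equality classification
start from the Helton--Vinnikov theorem. In particular, Hashemi and Hyun
write $D(w)$ as the squared off-diagonal norm of a matrix chosen
separately for each $w$. Formula \eqref{eq:pair} is explicit, holds for
all directions at once, and uses neither theorem. The convexity argument
of \cite{GVS26} does enter our spread bound and large-degree analysis,
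and we rely on their score-transport and de Bruijn identities.

The question of quantitative stability was raised in \cite{Has26}.
That paper derives the gap $1/2$ for $D$ at a pair of equal Hermite
inputs from a spectrum later established in \cite[Appendix~A]{HH26}.
For random variables, estimates of this kind are known under Poincar\'e
or log-concavity hypotheses \cite{BBN03,JB04,CFP18,EM20}. Our passage
from Fisher information to entropy is the heat-flow integration familiar
from that literature. The polynomial $\Delta_{KL}$ is a Rayleigh
difference, and its nonnegativity is an instance of the easy direction
of Br\"and\'en's criterion for stable polynomials \cite{Bra07}.
Kunisky, Spielman, and Yu \cite{KSY26} found a different sum-of-squares
identity for rank-two permanents, which compares $(p\boxplus_nq)^2$
with $p^2\boxplus_{2n}q^2$.

Section~\ref{sec:prelim} collects the known facts that we use.
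Sections~\ref{sec:pair}--\ref{sec:information} prove the four theorems
in order, and Section~\ref{sec:questions} lists the constants that remain
undetermined.

\section{Finite free preliminaries}\label{sec:prelim}

Vector norms are Euclidean and matrix norms are Frobenius. We define
convolution by the permutation formula \cite{MSS22}
\begin{equation}\label{eq:perm}
 (P_\alpha\boxplus_nP_\beta)(x)
 =\frac1{n!}\sum_{\pi}\prod_{k=1}^n(x-\alpha_k-\beta_{\pi(k)}).
\end{equation}
It adds means and variances. It extends to a symmetric bilinear
operation on polynomials of degree at most $n$, and for fixed $f$ the map
$g\mapsto f\boxplus_ng$ is a differential operator with constant
coefficients. We use the following results.

\begin{enumerate}
\item[(F1)] (Walsh \cite{Wal22}.) Let $f,g$ be monic complex polynomials
of degree $n$. If the zeros of $f$ lie in a closed half-plane $\Pi$, then
each zero of $f\boxplus_ng$ lies in $\Pi+b$ for some zero $b$ of $g$.
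Hence convolution preserves real-rootedness, and the spread of the output
is at most the sum of the spreads of the inputs.
\item[(F2)] (Fujie \cite{Fuj25}; see \cite[\S2]{HH26}.) If one of two
real-rooted inputs is simple, so is the output.
\item[(F3)] (\cite[Corollary~3.3]{BGLS01}, applied to \eqref{eq:perm} as
in \cite{GVS26}.) For each $j$, the sum $\sum_{i>j}\gamma_i$ is a convex
function of $(\alpha,\beta)\in\R^{2n}$.
\item[(F4)] (Score transport \cite{GVS26}.) For simple inputs and real
$a,b$, we have
$J\bigl(a\,s(\alpha)\oplus b\,s(\beta)\bigr)=(a+b)s(\gamma)$.
\item[(F5)] (De Bruijn identity \cite{GVS26}.) Let
$H_{n,\tau}=e^{-\tau\partial_x^2/2}x^n$ and
$p^{(t)}=p\boxplus_nH_{n,t/(n-1)}$. For simple $p$ and $t\geq0$, we have
$\frac d{dt}\chi_n[p^{(t)}]=\frac12\Phi_n(p^{(t)})$.
\end{enumerate}

Convolution with the Hermite polynomial $H_{n,\tau}$ is the operator
$e^{-\tau\partial_x^2/2}$. The root vector $h$ of $H_{n,\tau}$ satisfies
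\begin{equation}\label{eq:hermite}
 s(h)=\frac h{2\tau},\qquad \|h\|^2=n(n-1)\tau,\qquad
 \max_k|h_k|\leq2\sqrt{(n-1)\tau}.
\end{equation}
For any simple $\alpha$, grouping the terms $(j,k)$ and $(k,j)$ gives
\begin{equation}\label{eq:pairing}
 \langle s(\alpha),\one\rangle=0,\qquad
 \langle s(\alpha),\alpha\rangle=\binom n2 .
\end{equation}

The next lemma is the finite form of the free transportation inequality
\cite{BV01} and the free logarithmic Sobolev inequality. Its proof is
the usual convexity argument.

\begin{lemma}[Distance to Hermite]\label{lem:transport}
For simple $p$, we have $W(p)^2\leq2\cE(p)\leq\cI(p)$.
\end{lemma}

\begin{proof}
All three quantities are invariant under translation and positive
dilation. Let $h$ be the increasing root vector of $H_{n,1}$, and take
$\alpha$ increasing and centered with $\|\alpha\|^2=\|h\|^2=2N$, where
$N=\binom n2$. The function $U(y)=\sum_{j<k}\log(y_k-y_j)$ is concave on
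increasing vectors, has gradient $s(y)$, and satisfies
$U(h)-U(\alpha)=N\cE(p)$. Therefore
\[
 \tfrac14\|h-\alpha\|^2=\langle s(h),h-\alpha\rangle\leq N\cE(p)
 \leq\langle s(\alpha),h-\alpha\rangle\leq\|s(\alpha)\|\,\|h\|-N .
\]
The left side is $NW(p)^2/2$. The right side is
$N(\sqrt{1+\cI(p)}-1)\leq N\cI(p)/2$.
\end{proof}

\section{Pairs of roots and the Jacobian defect}\label{sec:pair}

We begin with the weights, and then prove an identity of rational
functions whose double poles give the pair formula. The output is
assumed simple throughout.

\begin{lemma}[The weights]\label{lem:weights}
The polynomial $\Delta_{KL}$ is monic of degree $2n-4$ and nonnegative on
$\R$. Moreover $\omega_{KL}\geq\|\gamma^\circ\|^{-2}$, and
\begin{equation}\label{eq:local-weight}
 \frac{\Delta_{KL}(x)}{r(x)^2}\leq\omega_{KL}\sum_i\frac1{(x-\gamma_i)^2}
 \qquad(x\in\R,\ r(x)\neq0).
\end{equation}
\end{lemma}

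\begin{proof}
Write $\rho=\rho_{00}-a\rho_{10}-b\rho_{01}+ab\rho_{11}$, so that
\[
 \Delta_{KL}=(n-1)(\rho_{10}\rho_{01}-\rho_{00}\rho_{11}).
\]
By \eqref{eq:perm}, $\rho_{00}$ is monic of degree $n-1$, and
$\rho_{10},\rho_{01}$ are monic of degree $n-2$. A permutation
contributes to $\rho_{11}$ only if it does not match $a$ with $b$, so
$\rho_{11}=\frac{n-2}{n-1}x^{n-3}+\cdots$. Thus the leading term of
$\Delta_{KL}$ is $x^{2n-4}$.

Suppose that $\Delta_{KL}(x_0)<0$ for a real $x_0$. The equation
$\rho=0$ is solved by
$a=(\rho_{00}-b\rho_{01})/(\rho_{10}-b\rho_{11})$. At $x=x_0$ this is a
real M\"obius function of $b$ with positive determinant, so
$b=\sqrt{-1}$ gives $\operatorname{Im}a>0$. The same holds after $x$ is
moved slightly into the lower half-plane. Both inputs of $\rho$ then
have their zeros in the closed upper half-plane, while $\rho$ has a zero
outside it. This contradicts (F1).

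It follows that $\Delta_{KL}=|\phi|^2$ on $\R$ for a monic complex
polynomial $\phi$ of degree $n-2$. Expand
$\phi/r=\sum_ic_i/(x-\gamma_i)$. Then $\omega_{KL}=\sum_i|c_i|^2$, and
\eqref{eq:local-weight} is the Cauchy--Schwarz inequality. Since
$\phi/r=x^{-2}+O(x^{-3})$ at infinity, we have $\sum_ic_i=0$ and
$\sum_ic_i\gamma_i=1$. Hence
$1=|\sum_ic_i\gamma_i^\circ|^2\leq\omega_{KL}\|\gamma^\circ\|^2$.
\end{proof}

Let $p_k=p/(x-\alpha_k)$ and $q_l=q/(x-\beta_l)$, and define
\[
 m_{kl}=\frac1n\,p_k\boxplus_{n-1}q_l,\qquad
 \psi_{KL}=\frac{\Delta_{KL}}{n^2(n-1)\,r^2},\qquad
 \Psi=\sum_{K,L}\psi_{KL}\,\delta_{KL}^2 .
\]
A prime on a function denotes $\partial_x$. We write
$\partial_u=\sum_ku_k\partial_{\alpha_k}$,
$\partial_v=\sum_lv_l\partial_{\beta_l}$, and
$\partial_w=\partial_u+\partial_v$.

\begin{proposition}[The cofactor identity]\label{prop:cofactor}
As rational functions,
\begin{equation}\label{eq:cofactor}
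 \Psi=\partial_w^2\log r
      -\Bigl(\frac1r\sum_{k,l}m_{kl}(u_k+v_l)^2\Bigr)'.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that both inputs are simple. Sorting
\eqref{eq:perm} by the value of $\pi(k)$ gives, for every $k$,
\begin{equation}\label{eq:laplace}
 r=\sum_l(x-\alpha_k-\beta_l)\,m_{kl}.
\end{equation}
The row sums of the matrix $m=(m_{kl})$ are therefore
$f_k=-\partial_{\alpha_k}r$, and by symmetry its column sums are
$g_l=-\partial_{\beta_l}r$. The operator $\sum_k\partial_{\alpha_k}$ acts
on $r$ as $-\partial_x$, so $\sum_{k,l}m_{kl}=r'$. We also have
\begin{equation}\label{eq:second}
 f_k-f_{k'}=\alpha[K]\,\partial_{\alpha_k}\partial_{\alpha_{k'}}r,
 \qquad \partial_{\alpha_k}\partial_{\beta_l}r=m_{kl}' .
\end{equation}
The first identity holds because $r$ is symmetric and multi-affine in
$\alpha$. For the second, $f_k=\frac1np_k\boxplus_{n-1}q'$ gives
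$-\partial_{\beta_l}f_k=\frac1np_k\boxplus_{n-1}q_l'=m_{kl}'$.

The four entries of $m$ in rows $K$ and columns $L$ are values of
$\rho/n$. For instance, $m_{kl}$ corresponds to
$(a,b)=(\alpha_{k'},\beta_{l'})$. Their determinant is
\begin{equation}\label{eq:minor}
 m_{kl}m_{k'l'}-m_{kl'}m_{k'l}
 =\frac{\rho_{00}\rho_{11}-\rho_{10}\rho_{01}}{n^2}\,\alpha[K]\beta[L]
 =-r^2\psi_{KL}\,\alpha[K]\beta[L].
\end{equation}

Multiply the two rows $K$ of $m$ by the matrix with columns $\beta,\one$.
By \eqref{eq:laplace}, $(m\beta)_k=(x-\alpha_k)f_k-r$. The determinant
of the product is therefore
\[
 (m\beta)_kf_{k'}-f_k(m\beta)_{k'}
 =-\alpha[K]f_kf_{k'}+r(f_k-f_{k'})
 =\alpha[K]\,r^2\,\partial_{\alpha_k}\partial_{\alpha_{k'}}\log r .
\]
Evaluating it instead by Cauchy--Binet and \eqref{eq:minor}, we find
\[
 \sum_L\psi_{KL}\,\beta[L]^2
 =-\partial_{\alpha_k}\partial_{\alpha_{k'}}\log r .
\]
Multiply by $u[K]^2$ and sum over $K$. Since
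$\sum_{j=1}^n\partial_{\alpha_k}\partial_{\alpha_j}\log r=(f_k/r)'$,
the result is
\begin{equation}\label{eq:uu}
 \sum_{K,L}\psi_{KL}\,u[K]^2\beta[L]^2
 =\partial_u^2\log r-\sum_ku_k^2\,(f_k/r)'.
\end{equation}
Exchanging the two inputs gives
\begin{equation}\label{eq:vv}
 \sum_{K,L}\psi_{KL}\,\alpha[K]^2v[L]^2
 =\partial_v^2\log r-\sum_lv_l^2\,(g_l/r)'.
\end{equation}
Finally, apply Cauchy--Binet to $(u\ \one)^\T m\,(v\ \one)$. With
\eqref{eq:minor} and \eqref{eq:second}, this yields
\begin{equation}\label{eq:uv}
\begin{split}
 -\sum_{K,L}\psi_{KL}\,u[K]\beta[L]\alpha[K]v[L]
 &=\frac{(u^\T mv)\,r'-(u^\T f)(v^\T g)}{r^2}\\
 &=\partial_u\partial_v\log r-(u^\T mv/r)'.
\end{split}
\end{equation}
Add \eqref{eq:uu}, \eqref{eq:vv}, and twice \eqref{eq:uv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Put $z=Jw$ and $\ddot\gamma_i=\partial_w^2\gamma_i$. The polynomial
$\sum_{k,l}m_{kl}(u_k+v_l)^2$ has degree at most $n-1$, so its quotient
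by $r$ has the form $\sum_i\sigma_i/(x-\gamma_i)$. Its coefficient of
$x^{n-1}$ is
\[
 \sum_i\sigma_i=\frac1n\sum_{k,l}(u_k+v_l)^2=\|w\|^2+2n\bar u\bar v .
\]
Inserting $\log r=\sum_i\log(x-\gamma_i)$ into \eqref{eq:cofactor} gives
\begin{equation}\label{eq:poles}
 \Psi(x)=\sum_i\frac{D_i}{(x-\gamma_i)^2}
         -\sum_i\frac{\ddot\gamma_i}{x-\gamma_i},
 \qquad D_i=\sigma_i-z_i^2 .
\end{equation}
Thus $\sum_iD_i=D(w)$. Reading the same double poles from the definition
of $\Psi$, we obtain
\begin{equation}\label{eq:Di}
 D_i=\frac1{n^2(n-1)}\sum_{K,L}
 \frac{\Delta_{KL}(\gamma_i)}{r'(\gamma_i)^2}\,\delta_{KL}^2\geq0 .
\end{equation}
Summation over $i$ proves \eqref{eq:pair}. The bound on the weights is
in Lemma~\ref{lem:weights}.
\end{proof}

Each $\delta_{KL}$ vanishes on $\cL$. Consequently $D(w)$ is unchanged
when an element of $\cL$ is added to $w$.

\begin{example}[Degrees two and three]\label{ex:small}
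For $n=2$ we have $\Delta_{KL}=1$, and \eqref{eq:pair} becomes
$D(w)=\delta_{KL}^2/(2S^2)$, in agreement with \cite[Example~3.1]{HH26}.
For $n=3$ one finds $\Delta_{KL}=(x-e)^2$, where $e$ is the sum of the
root of $p_K$ and the root of $q_L$. Take $\alpha=\beta=(-1,0,1)$ and
$u=v=(1,-2,1)$. Then $r=x^3-2x$ and $\omega_{KL}=\frac14+\frac38e^2$.
Six determinants are nonzero, each with $\delta_{KL}^2=36$. Four of them
have $e^2=1$ and two have $e=0$. The formula gives
$D(w)=\frac{36}{18}(4\cdot\frac58+2\cdot\frac14)=6$. Directly,
$Jw=(1,-2,1)$ and $D(w)=12-6$.
\end{example}

\section{Contraction with explicit constants}\label{sec:contraction}

From now on, $A=\|\alpha^\circ\|^2$ and $B=\|\beta^\circ\|^2$, so that
$A+B=\|\gamma^\circ\|^2=nV$. The rows and columns of $M$ sum to zero,
and $\delta_{KL}=M_{kl}-M_{k'l}-M_{kl'}+M_{k'l'}$. Using
$\sum_Ky[K]^2=n\|y^\circ\|^2$ once in each index, we get
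\begin{equation}\label{eq:sum-delta}
 \sum_{K,L}\delta_{KL}^2=n^2Q(w).
\end{equation}
The pair formula used only the double poles of $\Psi$. The simple poles
have a sign property as well.

\begin{lemma}[Two measures]\label{lem:measures}
There are positive measures $\mu,\nu$ on $[\gamma_1,\gamma_n]$, each of
mass $D(w)$, such that
\begin{equation}\label{eq:measures}
 \Psi(x)=\int\frac{d(\mu-\nu)(t)}{(x-t)^2}
 \qquad(x\notin[\gamma_1,\gamma_n]).
\end{equation}
For every real $c$, they satisfy
$3\int(t-c)^2\,d(\mu-\nu)=Q(w)/(n-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum-delta} and Lemma~\ref{lem:weights},
\begin{equation}\label{eq:infinity}
 \Psi(x)=\frac{Q(w)}{n-1}\,x^{-4}+O(x^{-5})\qquad(x\to\infty).
\end{equation}
In particular $\sum_i\ddot\gamma_i=0$. Let $\mu$ have mass $D_i$ at
$\gamma_i$, and let $\nu$ have density $\sum_{i>j}\ddot\gamma_i$ on
$(\gamma_j,\gamma_{j+1})$. These measures are positive by \eqref{eq:Di}
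and (F3). Summation by parts gives
$\sum_i\ddot\gamma_iF(\gamma_i)=\int F'\,d\nu$ for smooth $F$. With
$F(t)=1/(x-t)$, this turns \eqref{eq:poles} into \eqref{eq:measures}.
Comparison with \eqref{eq:infinity} shows that the moments of $\mu-\nu$
of orders $0,1,2$ are $0$, $0$, and $Q(w)/(3(n-1))$.
\end{proof}

The examples showing optimality have repeated roots. They are used as
follows. Fix any $\alpha,\beta,w$, and let $z_1,z_2$ be the velocities of
two simple roots of $r$. These velocities are continuous in the inputs.
Along simple inputs tending to $(\alpha,\beta)$, we therefore have
\begin{equation}\label{eq:approx}
 \limsup D(w)\leq\|w\|^2+2n\bar u\bar v-z_1^2-z_2^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Theorem~\ref{thm:pair} and \eqref{eq:sum-delta} give
$D\geq Q/((n-1)nV)$. Lemma~\ref{lem:measures} with
$c=(\gamma_1+\gamma_n)/2$ gives
\begin{equation}\label{eq:spread}
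 \frac{Q(w)}{n-1}\leq3\int(t-c)^2\,d\mu\leq\frac34S^2D(w).
\end{equation}
Together these prove the first inequality in \eqref{eq:contraction}.

For the second, assume $A,B>0$ and center all four vectors. Then
\begin{equation}\label{eq:Q}
 Q(w)=B\|u\|^2+A\|v\|^2-2\langle u,\alpha\rangle\langle v,\beta\rangle.
\end{equation}
This form has eigenvalue $B$ on $\alpha^\perp\oplus0$, eigenvalue $A$ on
$0\oplus\beta^\perp$, eigenvalue $A+B$ on $B\alpha\oplus(-A\beta)$, and
eigenvalue $0$ on $\alpha\oplus\beta$. Hence
\begin{equation}\label{eq:Q-bounds}
 \min(A,B)\dist(w,\cL)^2\leq Q(w)\leq(A+B)\|w\|^2 .
\end{equation}

For optimality, take $\alpha=-\beta=u=v=(1,0,\dots,0)$. At time $t$ the
output is
\[
 x^{n-2}\bigl(x^2-2tx+\tfrac{n-1}n(t^2-1)\bigr).
\]
At $t=0$ its two nonzero roots are simple and have velocity $1$, so the
right side of \eqref{eq:approx} is $2/n$. Here $nV=2(n-1)/n$ and
$Q=4(n-1)^2/n^2$, so $Q/((n-1)nV)=2/n$ as well.
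\end{proof}

\section{The optimal constant in large degree}\label{sec:limit}

Translating the inputs and dilating both by one factor does not change
$J$. In this section they are centered and $A+B=1$, so all input and
output roots lie in $[-1,1]$. Only boundedly many roots can stay at a
given distance from the origin. These few roots decide the optimal
constant.

\subsection{The limiting defect}

\begin{lemma}[Approximate factorization]\label{lem:factor}
Fix $c>0$. Suppose that $x\in\C$ satisfies $c\leq|x|\leq2$ and
$|x-\beta_l|\geq c$ for all $l$, and that
\[
 \eps(x)=\frac1n+\frac1n\sum_k\frac{|\alpha_k|}{|x-\alpha_k|}
\]
is sufficiently small in terms of $c$. Then, with an implied constant
depending only on $c$,
\[
 \frac{\Delta_{KL}(x)}{r(x)^2}
 =\frac{x^4\,\bigl(1+O(\eps(x))\bigr)}
 {\prod_{k\in K}(x-\alpha_k)^2\prod_{l\in L}(x-\beta_l)^2}.
\]
\end{lemma}

\begin{proof}
Assume $\eps=\eps(x)\leq1/4$, so that $n\geq4$. Put
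$y_k=x/(x-\alpha_k)$ and $t_l=\beta_l/x$. Then
$x-\alpha_k-\beta_l=(x-\alpha_k)(1-y_kt_l)$. We use the lists $y,t$
either in full or with the labels $K,L$ deleted, and write $N$ for their
length. In terms of the elementary symmetric polynomials $e_j$,
\begin{equation}\label{eq:series}
 \frac1{N!}\sum_\pi\prod_k(1-y_kt_{\pi(k)})=\sum_{j=0}^N\tau_jY_j,
 \qquad \tau_j=(-1)^je_j(t),\quad Y_j=\binom Nj^{-1}e_j(y).
\end{equation}
The mean of $|y_k-1|$ is at most $2\eps$. Expanding about $y=\one$ and
using Maclaurin's inequality gives
\[
 |Y_j-1|\leq(1+2\eps)^j-1\leq2^{j+1}\eps .
\]
For either list, $|\sum\beta_l|\leq2$ and $\sum\beta_l^2\leq1$. Hence
$|\prod(1+\zeta\beta_l)|\leq\exp(2|\zeta|+|\zeta|^2/2)$ for
$\zeta\in\C$, and Cauchy's estimate on $|\zeta|=4/c$ gives
$|\tau_j|=O(4^{-j})$. For the full lists we conclude that
\[
 \frac rp=\sum_j\tau_jY_j=\frac q{x^n}+O(\eps).
\]

Now take the shortened lists and adjoin $y_0=x/(x-a)$ and $t_0=b/x$.
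In \eqref{eq:series} this replaces $\tau_j$ by $\tau_j-t_0\tau_{j-1}$,
and $Y_j$ by $(1-\frac j{n-1})Y_j+\frac j{n-1}y_0Y_{j-1}$. Therefore
\[
 \frac\rho{p_K}=(x-a)G_{00}+xG_{10}-\frac{b(x-a)}xG_{01}-bG_{11},
\]
where, with sums over $0\leq j\leq n-2$,
\begin{align*}
 G_{00}&=\sum\bigl(1-\tfrac j{n-1}\bigr)\tau_jY_j,&
 G_{10}&=\sum\tfrac j{n-1}\,\tau_jY_{j-1},\\
 G_{01}&=\sum\bigl(1-\tfrac{j+1}{n-1}\bigr)\tau_jY_{j+1},&
 G_{11}&=\sum\tfrac{j+1}{n-1}\,\tau_jY_j .
\end{align*}
The undefined terms $Y_{-1}$ and $Y_{n-1}$ have coefficient zero. Put
$T_0=\sum\tau_j=q_L/x^{n-2}$ and $T_1=\sum j\tau_j$. By \eqref{eq:Delta},
\[
 \frac{\Delta_{KL}}{p_K^2}=(n-1)(G_{00}G_{11}-G_{10}G_{01})
 =T_0(T_0+T_1)-T_1T_0+O(\eps)=\frac{q_L^2}{x^{2n-4}}+O(\eps).
\]
Finally, $|1-t_l|\geq c/2$ and $|t_l|\leq1/c$ imply
$\log|1-t_l|=-\operatorname{Re}t_l+O(|t_l|^2)$. Thus $|q/x^n|$ and
$|q_L/x^{n-2}|$ are bounded below in terms of $c$. Both errors are
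therefore relative errors, and division proves the lemma.
\end{proof}

Consider a sequence of triples $(\alpha,\beta,w)$ with $n\to\infty$,
where the inputs are simple and normalized as above, $u$ and $v$ are
centered, $\|w\|=1$, and $Q(w)>0$. Label the roots by decreasing modulus,
so that $|\alpha_k|,|\beta_k|\leq k^{-1/2}$. Let $\eta_n$ be the
probability measure with mass $M_{kl}^2/Q(w)$ at $(\alpha_k,\beta_l)$,
and put
\[
 \theta_n=\frac{(n-1)D(w)}{Q(w)} .
\]
Call the sequence \emph{convergent} if $\theta_n\to\theta<\infty$, if
$\eta_n\to\eta$ weakly, and if each fixed coordinate of
$\alpha,\beta,u,v$ converges. Denote the limits by $\alpha_k^\infty$ and
so on. Any sequence with bounded $\theta_n$ has a convergent subsequence.

The set $\Gamma$ consisting of $0$ and all the $\alpha_k^\infty$ and
$\beta_l^\infty$ is countable and compact, and its nonzero points are
isolated. The measure $\eta$ is carried by $\Gamma\times\Gamma$. For
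$\xi\zeta\neq0$,
\begin{equation}\label{eq:atoms}
 \eta\{(\xi,\zeta)\}=\lim\frac1{Q(w)}
 \sum_{\alpha_k^\infty=\xi,\ \beta_l^\infty=\zeta}M_{kl}^2 ,
\end{equation}
where the sum is finite.

\begin{proposition}[The limiting defect]\label{prop:limit}
For a convergent sequence, $\eta$ gives no mass to the diagonal, and
\[
 \theta\geq2\int\frac{d\eta(\xi,\zeta)}{(\xi-\zeta)^2}.
\]
\end{proposition}

\begin{proof}
Let $|x|=2$, so that $\eps(x)=O(n^{-1/2})$, and put
\[
 F(a,a',b,b')=\frac{x^4}{(x-a)^2(x-a')^2(x-b)^2(x-b')^2}.
\]
Extend $\delta=M_{kl}-M_{k'l}-M_{kl'}+M_{k'l'}$ to all ordered
quadruples. It changes sign under each of the exchanges
$k\leftrightarrow k'$ and $l\leftrightarrow l'$, while $F$ does not.
Lemma~\ref{lem:factor} and \eqref{eq:sum-delta} therefore give
\[
 \frac{n-1}Q\,\Psi(x)=\frac1{n^2Q}\sum_{k,k',l,l'}
 M_{kl}\,\delta\,F(\alpha_k,\alpha_{k'},\beta_l,\beta_{l'})+O(n^{-1/2}).
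\]
Replacing $\alpha_{k'}$ and $\beta_{l'}$ by zero inside $F$ changes the
sum by at most a constant times
\[
 \sum_{k,k',l,l'}|M_{kl}|\,(|\alpha_{k'}|+|\beta_{l'}|)\,|\delta|
 \leq(2nQ)^{1/2}(4n^2Q)^{1/2}=O(n^{3/2}Q).
\]
Since $\sum_{k',l'}\delta=n^2M_{kl}$, it follows that $(n-1)\Psi(x)/Q$
tends to $\int(x-\xi)^{-2}(x-\zeta)^{-2}\,d\eta$.

Multiply the measures of Lemma~\ref{lem:measures} by $(n-1)/Q$. Along a
subsequence they converge to positive measures $\mu_\infty,\nu_\infty$
of mass $\theta$ on $[-1,1]$. We claim that, for $f\in C^2[-1,1]$,
\begin{equation}\label{eq:limit-identity}
 \int f\,d(\mu_\infty-\nu_\infty)
 =\int\!\!\int_0^1y(1-y)\,f''\bigl(\xi+y(\zeta-\xi)\bigr)\,dy\,d\eta .
\end{equation}
For $f(t)=(x-t)^{-2}$ the inner integral is
$(x-\xi)^{-2}(x-\zeta)^{-2}$, so this is the limit just proved.
Expansion in $1/x$ gives it for polynomials, and these are dense in
$C^2[-1,1]$.

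Given $c\in\Gamma$, choose $f$ with $f''\geq0$, $f''(c)=1$, and
$\|f\|_\infty$ arbitrarily small. Then \eqref{eq:limit-identity} gives
$\eta\{(c,c)\}/6\leq2\theta\|f\|_\infty$. Thus the diagonal has no mass.
Off the diagonal, two integrations by parts show that the inner integral
equals
\[
 \frac1{(\xi-\zeta)^2}\Bigl(f(\xi)+f(\zeta)
 -2\int_0^1f\bigl(\xi+y(\zeta-\xi)\bigr)\,dy\Bigr).
\]
If $0\leq f\leq1$ and $f=0$ on $\Gamma$, we obtain
\[
 \theta\geq\int f\,d(\nu_\infty-\mu_\infty)
 =2\int\!\!\int_0^1
 \frac{f\bigl(\xi+y(\zeta-\xi)\bigr)}{(\xi-\zeta)^2}\,dy\,d\eta .
\]
Let $f$ increase to the indicator of the complement of $\Gamma$. Since
$\Gamma$ has Lebesgue measure zero, monotone convergence finishes the
proof.
\end{proof}

\subsection{The extremal problem}
It remains to compare $\sum M_{kl}^2/(\alpha_k-\beta_l)^2$ with
$\dist(w,\cL)^2$. This is a spectral gap problem on a weighted complete
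bipartite graph. We solve it by exhibiting a dual vector, in the spirit
of the path method for Markov chains \cite{DS91}.

\begin{lemma}[A dual matrix]\label{lem:dual}
Let $A,B>0$, and let $w\perp\cL$ be a unit vector. There is a real matrix
$Z$ with
\[
 \sum_{k,l}Z_{kl}M_{kl}=1,\qquad \|Z\|^2\leq\frac1{AB},\qquad
 \sum_{k,l}(\alpha_k-\beta_l)^2Z_{kl}^2\leq\frac{2+\sqrt3}{4AB}.
\]
\end{lemma}

\begin{proof}
Assume $A\geq B$. Since $w\perp\alpha\oplus\beta$, we can write
$u=u_0+c\sqrt{B/A}\,\alpha$ and $v=v_0-c\sqrt{A/B}\,\beta$, with
$u_0\perp\alpha$, $v_0\perp\beta$, and $\|u_0\|^2+\|v_0\|^2+c^2=1$. Set
\[
 Z=\frac{u_0\beta^\T}B-\frac{\alpha v_0^\T}A
   +\frac{c\,\alpha\beta^\T}{\sqrt{AB}} .
\]
Then $Z\beta=u$, $Z^\T\alpha=-v$, and
$\|Z\|^2=\|u_0\|^2/B+\|v_0\|^2/A+c^2$. The first two assertions follow.

For every $y\in\R^n$,
\[
 A\|y\|^2+\langle\alpha,y\rangle^2-2\sum_k\alpha_k^2y_k^2
 =\sum_{j<k}(\alpha_jy_k+\alpha_ky_j)^2\geq0 .
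\]
Apply this to the columns of $Z$, and its analogue for $\beta$ to the
rows. For $X=2AB\sum\alpha_k^2Z_{kl}^2$ and
$Y=2AB\sum\beta_l^2Z_{kl}^2$, we get
\begin{align*}
 X&\leq A^2\|u_0\|^2+2AB\|v_0\|^2+2A^2Bc^2,\\
 Y&\leq2AB\|u_0\|^2+B^2\|v_0\|^2+2AB^2c^2 .
\end{align*}
By the triangle inequality it suffices to prove
$\sqrt X+\sqrt Y\leq(1+\sqrt3)/2$. If $B\geq1/3$, then
$X+Y\leq A^2+2AB=1-B^2\leq8/9$, so $\sqrt X+\sqrt Y\leq4/3$, which is
enough. If $B\leq1/3$, then $X\leq A^2$ and $Y\leq2AB$. Since
$(A-B)^2+4AB=1$,
\[
 \sqrt X+\sqrt Y\leq A+\sqrt{2AB}
 =\frac12+\frac{A-B}2+\frac{2\sqrt{AB}}{\sqrt2}
 \leq\frac12+\sqrt{\frac14+\frac12}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjecture}]
Since $\min(V_p,V_q)/V\geq V_pV_q/V^2$, Theorem~\ref{thm:contraction}
gives $c_n^*\geq1/(4(n-1))$.

For the upper bound on the limit we drop the normalization. Fix positive
numbers $a_1\neq a_2$ and $b$, and take
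\[
 \alpha=(a_1,a_2,0,\dots,0),\quad \beta=(-b,0,\dots,0),\quad
 u=(a_2,-a_1,0,\dots,0),\quad v=0 .
\]
Then $r=p+\frac bnp'$. Every real solution $x$ of
$\sum_k(x-\alpha_k)^{-1}=-n/b$ is a simple output root. Its velocity is
the average of the $u_k$ with weights proportional to
$(x-\alpha_k)^{-2}$, as in \cite[Example~5.4]{HH26}. For large $n$ and
$j=1,2$, there is a solution $x_j$ just below $a_j$, and the equation
gives $(x_j-a_j)^{-1}=-n(a_j+b)/(a_jb)+O(1)$. The roots at zero have
total weight $n/a_j^2+O(1)$. The velocity of $x_j$ is thus
\[
 z_j=u_j\Bigl(1-\frac{b^2}{n(a_j+b)^2}\Bigr)+O(n^{-2}).
\]
As $n\to\infty$, we have $A\to a_1^2+a_2^2$, $B\to b^2$, and
$\dist(w,\cL)\to\|u\|$. Apply \eqref{eq:approx}, let $n\to\infty$, and
then let $a_1,a_2\to1$. This yields
\[
 \limsup n\,c_n^*\leq\frac{2b^2}{(1+b)^2}\cdot\frac{(2+b^2)^2}{8b^2}
 =\Bigl(\frac{2+b^2}{2+2b}\Bigr)^2 ,
\]
which equals $4-2\sqrt3$ at $b=\sqrt3-1$.

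For the lower bound, choose normalized simple inputs and unit vectors
$w\perp\cL$ along which $(n-1)D(w)/(4AB)$ tends to the finite number
$\liminf n\,c_n^*$. By \eqref{eq:Q-bounds}, $Q\geq AB$. Hence $\theta_n$
is bounded, and we may assume that the sequence is convergent. For fixed
$\eps>0$, Lemma~\ref{lem:dual} and Cauchy--Schwarz give
\[
 1\leq\frac{2+\sqrt3+4\eps}{4AB}\;Q
 \int\frac{d\eta_n}{(\xi-\zeta)^2+\eps}.
\]
The integral has a positive limit, which is at most $\theta/2$ by
Proposition~\ref{prop:limit}. Therefore
\[
 \liminf n\,c_n^*=\lim\frac{\theta_nQ}{4AB}\geq\frac2{2+\sqrt3+4\eps}.
\]
As $\eps\to0$, the right side tends to $4-2\sqrt3$.
\end{proof}

\section{Stability in finite free information inequalities}
\label{sec:information}

A \emph{score direction} is a velocity
$w=a\,s(\alpha)\oplus b\,s(\beta)$ with $a,b\in\R$. We first derive the
two inequalities of Theorem~\ref{thm:stability} from the bound
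$D\geq\kappa Q/(nV)$ on these directions. We then show that they satisfy
a better bound than general directions do.

\subsection{Weighted scores}
By (F4), \eqref{eq:pairing}, and \eqref{eq:Q}, the bound
$D\geq\kappa Q/(nV)$ for a score direction reads
\begin{equation}\label{eq:weighted}
 a^2\Phi_n(p)+b^2\Phi_n(q)-(a+b)^2\Phi_n(r)
 \geq\frac\kappa V\bigl(a^2V_q\Phi_n(p)+b^2V_p\Phi_n(q)-2ab\bigr).
\end{equation}

\begin{proof}[Proof of \eqref{eq:stam}]
With $a=1/\Phi_n(p)$ and $b=1/\Phi_n(q)$, inequality \eqref{eq:weighted}
becomes
\[
 (a+b)\bigl(1-(a+b)\Phi_n(r)\bigr)
 \geq\frac{\kappa\,ab}V\bigl(\cI(p)+\cI(q)\bigr)\geq0 .
\]
In particular $a+b\leq1/\Phi_n(r)$. Replacing the first factor on the
left by $1/\Phi_n(r)$ gives \eqref{eq:stam}.
\end{proof}

\subsection{Entropy power}

\begin{proof}[Proof of \eqref{eq:epi}]
Put $a=\cN_n(p)/(\cN_n(p)+\cN_n(q))$, $b=1-a$, and $\lambda=V_p/V$.
Assume by symmetry that $d=2\cE(p)-2\cE(q)\geq0$. We have
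$\cN_n(p)=C_nV_pe^{-2\cE(p)}$ with $C_n$ depending only on $n$, so
\[
 \lambda=\frac{ae^d}{b+ae^d}\geq a .
\]
In the notation of (F5), let $p_t=p^{(at)}$, $q_t=q^{(bt)}$, and
$r_t=r^{(t)}=p_t\boxplus_nq_t$. These are simple by (F2), and their
variances are $V_p+at$, $V_q+bt$, and $V+t$. By (F1) and
\eqref{eq:hermite}, the spread of $r_t$ is at most $S+4\sqrt t$. Since
\[
 (S+4\sqrt t)^2\leq(S^2/V+16)(V+t),
\]
inequality \eqref{eq:weighted} holds for $p_t,q_t$ with the constant
$\kappa'$ for all $t\geq0$.

Let $j_p(t)=\Phi_n(p_t)-1/(V_p+at)\geq0$, define $j_q$ and $j_r$ in the
same way, and put
\[
 g(t)=\frac{a^2}{V_p+at}+\frac{b^2}{V_q+bt}-\frac1{V+t},\qquad
 \lambda_t=\frac{V_p+at}{V+t}\in[a,\lambda].
\]
In this notation \eqref{eq:weighted} is
\begin{equation}\label{eq:flow}
 a^2j_p+b^2j_q-j_r+g
 \geq\kappa'\bigl(a^2(1-\lambda_t)j_p+b^2\lambda_tj_q+g\bigr).
\end{equation}
By (F5), $\frac d{dt}\cE(p_t)=-aj_p/2$. After its roots are divided by
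$\sqrt t$, the polynomial $p_t$ converges to a Hermite polynomial, so
$\cE(p_t)\to0$. Thus $\int_0^\infty aj_p=2\cE(p)$, and likewise
$\int_0^\infty bj_q=2\cE(q)$ and $\int_0^\infty j_r=2\cE(r)$. Also
\[
 G:=\int_0^\infty g\,dt=a\log\frac a\lambda+b\log\frac b{1-\lambda}
   =\log(b+ae^d)-ad .
\]
The left side of \eqref{eq:flow} integrates to
$2a\cE(p)+2b\cE(q)-2\cE(r)+G$. By the formula for $\cN_n$ above, this is
the left side of \eqref{eq:epi}. Hence
\begin{align*}
 \log\frac{\cN_n(r)}{\cN_n(p)+\cN_n(q)}
 &\geq\kappa'\bigl(2a(1-\lambda)\cE(p)+2ab\,\cE(q)+G\bigr)\\
 &\geq\kappa'\bigl(a(1-\lambda)d+G+2ab\,\cE(q)\bigr).
\end{align*}
For $y\geq0$ we have $b+ae^y\leq e^y$. This gives
$1-\lambda\geq be^{-d}$ and, by concavity of $1-e^{-y}$,
\[
 G=\int_0^d\frac{ab(e^y-1)}{b+ae^y}\,dy
 \geq ab\int_0^d(1-e^{-y})\,dy\geq\frac{abd}2(1-e^{-d}).
\]
Therefore $a(1-\lambda)d+G\geq abd/2$. Since
$d/2+2\cE(q)=\cE(p)+\cE(q)$, this proves \eqref{eq:epi}.
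\end{proof}

\subsection{The best constants}
The extremal velocities in Sections~\ref{sec:contraction}
and~\ref{sec:limit} are concentrated on roots far from the rest.
A score can be concentrated there only if such roots nearly collide.
We show that a near collision makes the corresponding weights large.

\begin{proposition}[Score directions]\label{prop:scores}
A convergent sequence of score directions has $\theta\geq2$.
\end{proposition}

\begin{proof}
On the set $\xi\zeta=0$ we have $(\xi-\zeta)^2\leq1$. By
Proposition~\ref{prop:limit}, it suffices to show that $\eta$ is carried
by this set. That is clear if $\alpha_1^\infty\beta_1^\infty=0$, so
assume that both limits are nonzero. Then $A$ and $B$ are bounded below.
Also $Q\leq1$ by \eqref{eq:Q-bounds}, so $D=O(1/n)$.

We claim that $u_k^\infty=0$ whenever $\xi=\alpha_k^\infty\neq0$. Pass to
a subsequence along which, for each of the finitely many $j$ with
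$\alpha_j^\infty=\xi$, the quantity $n|\alpha_j-\alpha_k|$ is bounded or
tends to infinity. Let $C$ be the set of those $j$ for which it is
bounded. Terms internal to $C$ cancel, so
\[
 \sum_{j\in C}s(\alpha)_j
 =\sum_{j\in C}\sum_{j'\notin C}\frac1{\alpha_j-\alpha_{j'}}=O(n).
\]
Indeed, the denominators are bounded below, apart from boundedly many
that are at least $1/n$ in modulus. By \eqref{eq:pairing},
$\|s(\alpha)\|\geq\binom n2$. Since $u$ is a multiple of $s(\alpha)$ of
norm at most one, $\sum_{j\in C}u_j^\infty=0$. The claim will follow once
we show that $u_j^\infty=u_k^\infty$ for $j\in C\setminus\{k\}$.

Suppose first that $\xi=\beta_l^\infty$ for some $l$. Since
$\eta\{(\xi,\xi)\}=0$, formula \eqref{eq:atoms} gives $M_{jl}\to0$ and
$M_{kl}\to0$. Hence $u_j^\infty=v_l^\infty=u_k^\infty$.

Otherwise all the $\beta_l$ eventually stay at a fixed distance from
$\xi$. Put $K=\{j,k\}$ and $h=n^{-3/4}$. At most $8/\xi^2$ roots of $pr$
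have modulus at least $|\xi|/2$. We can therefore choose a real $x$ with
$|x-\alpha_k|=O(h)$ whose distance from every root of $pr$ is at least
$h$. Then
\[
 \eps(x)=O\bigl(n^{-1/2}+(nh)^{-1}\bigr)\to0,\qquad
 \sum_i(x-\gamma_i)^{-2}=O(h^{-2}+n)=O(h^{-2}).
\]
Lemma~\ref{lem:factor} gives $\Delta_{KL}(x)/r(x)^2\geq c_1h^{-4}$, and
\eqref{eq:local-weight} then gives $\omega_{KL}\geq c_2n^{3/2}$. Here
$c_1,c_2>0$ are independent of $n$ and $L$. Keeping only this $K$ in the
pair formula, we find
\[
 D(w)\geq c_2\,n^{-1/2}\,\bigl\|u[K]\,\beta-\alpha[K]\,v\bigr\|^2 .
\]
Since $D=O(1/n)$, $\alpha[K]\to0$, and $\|\beta\|$ is bounded below,
$u[K]\to0$. This proves the claim.

By symmetry, $v_l^\infty=0$ whenever $\beta_l^\infty\neq0$. Thus
$M_{kl}\to0$ whenever $\alpha_k^\infty\beta_l^\infty\neq0$. Moreover,
$|\langle w,\alpha\oplus\beta\rangle|\leq|u_1|+(1-\alpha_1^2)^{1/2}$
stays away from $1$. So $\dist(w,\cL)$ is bounded below, and by
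\eqref{eq:Q-bounds} so is $Q$. Formula \eqref{eq:atoms} now shows that
$\eta$ has no mass where $\xi\zeta\neq0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:best}]
Let $\hat\kappa_n$ be the infimum of $nV\,D(w)/Q(w)$ over simple inputs
and score directions with $Q(w)>0$. Under the normalization of
Section~\ref{sec:limit}, which does not change this ratio, it equals
$\theta_n/(n-1)$. Proposition~\ref{prop:scores} therefore gives
$\liminf n\hat\kappa_n\geq2$. The proofs of \eqref{eq:stam} and
\eqref{eq:epi} used the constant only through \eqref{eq:weighted}, which
holds with $\hat\kappa_n$ for all simple inputs. This proves both lower
bounds.

For the Stam upper bound, take $p=(x-R)H_{n-1,1}$ and $q=H_{n,1}$, and
let $R\to\infty$. Then $-r/R\to H_{n-1,2}$, so one output root tends to
infinity and the others tend to the roots of $H_{n-1,2}$. By
\eqref{eq:hermite},
\[
 \frac1{\Phi_n(p)}\to\frac{n(n-1)}{n-2},\qquad
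 \frac1{\Phi_n(q)}=n-1,\qquad
 \frac1{\Phi_n(r)}\to\frac{2n(n-1)}{n-2}.
\]
The left side of \eqref{eq:stam} tends to $2(n-1)/(n-2)$. Since
$V_p\to\infty$, the coefficient of $\kappa$ tends to $n-1$. Hence
$\kappa_n^{\rm St}\leq2/(n-2)$.

For entropy power, keep $p$ and take its reflection $q=(x+R)H_{n-1,1}$.
Then
\[
 \chi_n[p]=\chi_n[q]=\frac2n\log R+O(1),\qquad
 \cE(p)=\cE(q)=\frac{n-2}n\log R+O(1).
\]
By \eqref{eq:perm}, $r/R^2$ converges to a polynomial of degree exactly
$n-2$. Thus $n-2$ output roots stay bounded, and the other two are
$O(R)$. At most $2n-3$ output gaps are unbounded, so the left side of
\eqref{eq:epi} is at most $\frac{4(n-2)}{n(n-1)}\log R+O(1)$. The
coefficient of $\kappa'$ is $\frac{n-2}{2n}\log R+O(1)$. Hence
$\kappa_n^{\rm EP}\leq8/(n-1)$, and Theorem~\ref{thm:stability} is proved.
\end{proof}

\section{Further questions}\label{sec:questions}

The constant $1/(n-1)$ in Theorem~\ref{thm:contraction} is exact in every
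degree. We have determined $c_n^*$ and $\kappa_n^{\rm St}$ only
asymptotically, by a compactness argument that gives no rate, and
$\kappa_n^{\rm EP}$ only up to a factor $4+o(1)$.

\begin{question}[Constants in fixed degree]
Is $c_n^*\geq(4-2\sqrt3)/(n-1)$ for all $n$? Does \eqref{eq:weighted}
hold with $2/n$ in place of $\kappa$ in every degree? Does
$n\kappa_n^{\rm EP}$ converge, and to what limit?
\end{question}

The proof of \eqref{eq:spread} discards the measure $\nu$. The example
in the proof of Theorem~\ref{thm:contraction} has $S^2=2nV$, so the
factor $4/3$ cannot be raised above $2$.

\begin{question}[The sharp spread bound]
Is $D(w)\geq2Q(w)/((n-1)S^2)$ whenever the output is simple?
\end{question}

Since $S^2\leq2nV$ always holds, a positive answer would contain both
bounds of Theorem~\ref{thm:contraction}.

\end{document}
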